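\documentclass[conference,a4paper]{IEEEtran}

\usepackage[cmex10]{amsmath}
\usepackage{amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\posslp}{\mathrm{PosSLP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\begin{document}

\title{On Simulating Semialgebraic Gates\\ with $+$, $-$, and $\times$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\thispagestyle{plain}
\pagestyle{plain}

\begin{abstract}\boldmath
Fix a finite set $B$ of real functions semialgebraic over the rationals,
and ask for the sign of a number given by a circuit with gates in~$B$.
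Mamino proved that this problem reduces in polynomial time to $\posslp$,
the case of the ring operations. He also proved that, if the gates are
continuous, include $+$ and~$-$, and generate a dense set of numbers, then
the problem is either in~$\mathsf P$ or equivalent to $\posslp$. We give
short proofs of both theorems in full generality. For the first, the
precision needed by a gate is treated as one more semialgebraic gate, so
that a zero bound takes the place of the error analysis. For the second,
any curved gate is used to imitate floating point arithmetic on fractions.
\end{abstract}

\section{Introduction}

\noindent
This paper is about the choice of primitives in unit cost computation over
the reals. A Blum-Shub-Smale machine~\cite{BCSS} performs field operations
and comparisons. By a theorem of Allender, B\"urgisser,
Kjeldgaard-Pedersen, and Miltersen~\cite{ABKM}, the Boolean problems that
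it solves in polynomial time, without machine constants, form the class
$\mathsf P^{\posslp}$. Here $\posslp$ asks whether an integer given by an
arithmetic circuit is positive. One may wonder whether further primitives,
such as square roots, would enlarge this class.

Tiwari~\cite{Tiw} showed that field operations suffice to compare sums of
square roots, and algebraic constants were eliminated in~\cite{ABKM}. The
general answer is due to Mamino~\cite{Mam}: no finite set of primitives
semialgebraic over~$\Q$, continuous or not, enlarges the class. His proof
passes to gates for polynomial roots and rewrites the circuit in a regular
form, in which the roots that matter are simple. It then establishes
Lipschitz estimates for regular circuits, and lowers the degree of the
root gates one unit at a time, by constructing certified starting points
for Newton's method. Recently Meiburg~\cite[\S O.6, Theorem~18]{Mei} has
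treated root gates whose degree may even grow polynomially. His argument
uses square-free parts, Sturm computations, separation and isolation of
roots, and a perturbation of the square-free polynomial.

Our aim is to prove Mamino's theorem, and the dichotomy that accompanies
it, with less machinery. We evaluate the given circuit as it stands, in
one pass. No root is isolated or made simple, there is no induction on the
degree, and we never estimate how a root moves with the coefficients.

Let us describe the method and its sources. As in both of the proofs
above, we combine approximate evaluation with a zero bound; ours is
obtained by the algebraic integer technique of Burnikel, Funke, Mehlhorn,
Schirra, and Schmitt~\cite{BFMSS}. The main simplification comes next.
For soft reasons, the value of a semialgebraic function can be recovered
approximately from a good enough approximation of its argument, even at a
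discontinuity. The precision that is good enough is itself a positive
semialgebraic function. \emph{We add this function to the basis, and the
zero bound estimates it for us.} The closest idea in~\cite{Mam} is a
semialgebraic Lipschitz radius for simple roots, which is estimated there
by a separate argument with compact exhaustions.

What remains is to approximate a single gate at a rational point. We try
a halving step together with Schr\"oder's variant of Newton's
step~\cite{Sch}, for every possible multiplicity, and keep the best
result. These tools are known. Root finding in doubly logarithmic time
goes back at least to Renegar~\cite{Ren}, Schr\"oder's step near a cluster
of roots is studied in~\cite{GLSY}, trying it with bisection as a fallback
is the strategy of~\cite{BSSY}, and binary search on exponents is used
in~\cite{Mam}. Since we can compare any rational with the target exactly,
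a brief analysis suffices, and we give all of it.

For the dichotomy we keep Mamino's idea of extracting a product from the
second order term of a gate, at a very small scale. We do so with a mixed
second difference, a device familiar from approximation by neural networks
(see, for instance,~\cite[Proposition~A.4]{KBKCS}), and we store each
number as a fraction. Separate numerators and denominators for each gate
also occur in a $\posslp$-hardness proof of Asadi and
Chatterjee~\cite{AC}. In a fraction all the scale factors cancel, so we
can omit the reduction to squaring gates, the levelling of the circuit,
and the recursion over scales of~\cite{Mam}.

\section{Preliminaries \& Notations}

\noindent
A \emph{basis} $B$ is a finite set of functions $\R^m\to\R$ of various
arities $m\ge0$. A \emph{$B$-circuit} is a sequence of gates, each of
which is an input or applies a function in~$B$ to earlier gates. The last
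gate is the output. A circuit without inputs is \emph{closed}, and we
identify it with its value. The set of these values is~$V(B)$. For a
tuple~$x$, we write $\abs{x}$ for the maximum norm.

Throughout, \emph{semialgebraic} means semialgebraic over~$\Q$. Thus a set
is semialgebraic if membership in it is determined by the signs of
finitely many polynomials with integer coefficients, which are said to
\emph{describe} it. A function is semialgebraic if its graph is. It is
\emph{piecewise linear} if there is a finite list of affine functions such
that, at each point, it agrees with one of them. We need two textbook
results, for which we refer to~\cite[Chapters 2, 3, and~7]{vdD}.

\begin{fact}[Tarski-Seidenberg]\label{f-ts}
Every set that is first-order definable without parameters in the ordered
field~$\R$ is semialgebraic.
\end{fact}

\begin{fact}[cell decomposition]\label{f-cells}
Given a semialgebraic $f\colon\R^m\to\R$, one can partition $\R^m$ into
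finitely many connected semialgebraic cells, each open or nowhere dense,
so that the restriction of~$f$ to every cell is continuous, and its
restriction to every open cell is of class~$\mathrm C^3$.
\end{fact}

Both facts will be applied to finitely many objects depending only on the
basis, so their algorithmic cost plays no role.

\begin{observation}\label{o-root}
Let the polynomials $P_j(x,y)$ describe the graph of~$f$. Then, for
every~$x$, the number $f(x)$ is a root of some $P_j(x,\cdot)$ that is not
identically zero. Otherwise all the signs would be constant for $y$
near~$f(x)$, and the graph would contain a vertical segment.
\end{observation}

From number theory we use only the first properties of algebraic integers.
They form a ring. If $v$ is a root of $a_ky^k+\dots+a_0$, and the $a_j$
are algebraic integers, then so is~$a_kv$. Finally, the norm of a nonzero
algebraic integer is a nonzero integer.

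\section{Statement of the Results}

\noindent
The two theorems below are the main results of~\cite{Mam}.
Sections~\ref{s-upper} and~\ref{s-lower} each establish one proposition,
and Section~\ref{s-main} deduces the theorems.

\begin{definition}[$\posslp$]
For a basis $B$, the problem $\posslp(B)$ is to decide whether a given
closed $B$-circuit is positive. When $B=\{0,1,+,-,\times\}$ we write just
$\posslp$.
\end{definition}

\begin{theorem}\label{t-a}
For every semialgebraic basis~$B$, there is a polynomial time Turing
reduction from $\posslp(B)$ to $\posslp$.
\end{theorem}

\begin{theorem}\label{t-b}
Suppose that the basis $B$ consists of continuous semialgebraic functions,
that it contains $+$ and~$-$, and that $V(B)$ is dense in~$\R$. If every
function in~$B$ is piecewise linear, then $\posslp(B)\in\mathsf P$.
Otherwise $\posslp(B)$ is equivalent to $\posslp$ under polynomial time
Turing reductions.
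\end{theorem}

\section{Circuits with Semialgebraic Gates}\label{s-upper}

\noindent
The algorithms of this section work with exact rational numbers, starting
from $0$, $1$, and their input. A \emph{step} is a field operation, a
comparison, or an ordinary bit operation. Our goal is the following.

\begin{proposition}\label{p-eval}
Fix a semialgebraic basis~$B$. Given a positive integer~$N$ and a closed
$B$-circuit $c$ with $n$ gates, one can compute a rational within
$2^{-2^N}$ of~$c$ in a number of steps polynomial in $n+N$.
\end{proposition}

Lemma~\ref{l-zero} is the zero bound. Lemma~\ref{l-stable} recovers the
value of a gate from inexact arguments, and makes no quantitative claim.
Lemmas~\ref{l-step} and~\ref{l-gate} approximate one gate at a rational
point.

\begin{lemma}\label{l-zero}
For every semialgebraic basis $B$ there is an integer $C\ge2$ with the
following property. If $c$ is a $B$-circuit with one input and at most $n$
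other gates, and $H\ge2$ is an integer, then either $c(H)=0$ or
\[
H^{-C^n}\le\abs{c(H)}\le H^{C^n}.
\]
\end{lemma}

\begin{proof}
Choose $d\ge1$ so that each polynomial describing the graphs of the gates
has degree at most~$d$, and coefficients whose absolute values add up to
at most~$2^d$. Let $v_0=H,v_1,\dots,v_n$ be the values of the gates. By
Observation~\ref{o-root}, the field $K_i=\Q(v_0,\dots,v_i)$ has degree at
most~$d^i$. Put $M_i=H^{(2d+1)^i}$. We claim that, for some nonzero
$q\in K_i$, the numbers
\[
q,\ qv_0,\ \dots,\ qv_i
\]
are algebraic integers whose conjugates all have modulus at most~$M_i$.

For $i=0$ take $q=1$. Assume the claim for~$i$. The next value $v=v_{i+1}$
is a root of a polynomial
\[
q^dP(x,y)=a_ky^k+\dots+a_0,\qquad a_k\ne0,
\]
where $P$ is a describing polynomial and $x$ is a tuple of earlier values.
Every monomial in~$x$ of degree at most~$d$, multiplied by~$q^d$, is a
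product of $d$ numbers from our list. So the $a_j$, and hence $a_kv$, are
algebraic integers, and every embedding $\sigma\colon K_{i+1}\to\mathbb C$
satisfies
\[
\abs{\sigma(a_kv)}\le\sum_j\abs{\sigma(a_j)}\le2^dM_i^d\le M_i^{2d}.
\]
The first inequality is obvious if $\abs{\sigma(v)}\le1$, and otherwise
follows on dividing the equation of~$v$ by~$v^{k-1}$. Therefore $qa_k$
proves the claim for $i+1$.

If $v_n\ne0$, the norms of $q$ and $qv_n$ are nonzero integers, so both
numbers have modulus between $M_n^{1-d^n}$ and~$M_n$. Taking their
quotient, we get the lemma with $C=d(2d+1)$.
\end{proof}

Closed circuits are covered by adding an unused input $H=2$.

\begin{lemma}\label{l-stable}
For every semialgebraic $f\colon\R^m\to\R$ there are semialgebraic
functions $f^*,\rho_f\colon\R^{m+1}\to\R$ such that, for all $x\in\R^m$
and $H>0$, we have $\rho_f(x,H)>0$ and
\[
\abs{f^*(\tilde x,\epsilon)-f(x)}\le\frac1{2H}
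\]
whenever $\abs{\tilde x-x}\le\epsilon\le\rho_f(x,H)$.
\end{lemma}

\begin{proof}
Let $Q_1,\dots,Q_s$ describe the cells of Fact~\ref{f-cells}. In the
closed ball of radius~$\epsilon$ around~$\tilde x$, let $Z$ be the set of
points at which the number of vanishing~$Q_j$ is largest. Define
\[
f^*(\tilde x,\epsilon)=\sup_{z\in Z}f(z),
\]
or $0$ if this is not a real number.

Fix $x$ and $H>0$, and let $\abs{\tilde x-x}\le\epsilon$. The ball
contains~$x$ and lies within $2\epsilon$ of it. So, if $\epsilon$ is
small, each $Q_j$ that is nonzero at~$x$ keeps its sign on the ball. Then
$Z$ consists of the points of the ball where all the $Q_j$ have the same
signs as at~$x$. In particular, $Z$ contains~$x$ and is contained in the
cell of~$x$, on which $f$ is continuous. Hence there is $\rho\in(0,1]$
such that the desired inequality holds whenever
$\abs{\tilde x-x}\le\epsilon\le\rho$. Let $\rho_f(x,H)$ be half the
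supremum of all such~$\rho$, and let it be $0$ for $H\le0$. Both functions
are semialgebraic by Fact~\ref{f-ts}.
\end{proof}

For instance, if $f$ is the sign function and $Q_1(x)=x$, then
$f^*(\tilde x,\epsilon)$ is $0$ when $\abs{\tilde x}\le\epsilon$, and the
sign of~$\tilde x$ when $\abs{\tilde x}>\epsilon\ge0$.

We turn to a single gate. Let $p$ be a real polynomial of degree $d\ge1$
with a real root~$\zeta$. List its complex roots
$\zeta=\zeta_1,\dots,\zeta_d$, with multiplicity, so that the distances
$r_i=\abs{\zeta_i-\zeta}$ are nondecreasing. Put $r_{d+1}=\infty$,
$\kappa=8d$, and
\[
S_k(y)=y-k\,\frac{p(y)}{p'(y)}\qquad(1\le k\le d).
\]
This is Schr\"oder's step for a root of multiplicity~$k$. It also works
when $k$ roots merely look like a single one from~$y$.

\begin{lemma}\label{l-step}
If $e=\abs{y-\zeta}$ satisfies $\kappa r_k<e\le r_{k+1}/\kappa$, then
$S_k(y)$ is defined and
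\[
\abs{S_k(y)-\zeta}\le\frac\kappa2\max\Bigl(r_k,\frac{e^2}{r_{k+1}}\Bigr).
\]
\end{lemma}

\begin{proof}
Let $\theta=\max(r_k/e,\,e/r_{k+1})\le1/\kappa$. We have
$\abs{y-\zeta_i}\ge e/2$ for $i\le k$, and $\abs{y-\zeta_i}\ge r_{k+1}/2$
for $i>k$. So, in the sum
\[
s=(y-\zeta)\frac{p'(y)}{p(y)}=\sum_{i=1}^d\frac{y-\zeta}{y-\zeta_i},
\]
the first $k$ terms are within $2\theta$ of~$1$, and the others are within
$2\theta$ of~$0$. Thus $\abs{s-k}\le2d\theta\le1/4$, and in particular
$\abs{s}\ge1/2$. It follows that
$\abs{S_k(y)-\zeta}=e\abs{s-k}/\abs{s}\le4d\theta e$.
\end{proof}

\begin{lemma}\label{l-gate}
Fix a semialgebraic $F\colon\R^m\to\R$. Given $x\in\Q^m$ and a positive
integer~$N$ such that $\abs{F(x)}\le R=2^{2^N}$, one can compute a
rational within $1/R$ of~$F(x)$ in a number of steps polynomial in~$N$.
\end{lemma}

\begin{proof}
Let $\zeta=F(x)$. By Fact~\ref{f-ts}, a bounded number of steps suffices
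to compare $\zeta$ with any rational at hand. For the same reason, we can
pick a nonzero polynomial $p=P_j(x,\cdot)$ that vanishes at~$\zeta$, which
exists by Observation~\ref{o-root}. Its degree~$d$ is bounded in terms
of~$F$.

Start from $y=0$, write $e=\abs{y-\zeta}$, and repeat the following round
until $e\le1/R$.
\begin{enumerate}
\item Find the integer $j\in[-2^N,2^N]$ with $2^j\le e<2^{j+1}$, by binary
search.
\item Replace $y$ by whichever of
\[
y-2^j,\quad y+2^j,\quad S_1(y),\ \dots,\ S_d(y)
\]
is closest to~$\zeta$, ignoring the $S_k(y)$ if $p'(y)=0$.
\end{enumerate}
The search examines $O(N)$ powers of two, each computed by repeated
squaring. To find the closer of two candidates, we compare $\zeta$ with
their midpoint. So a round takes polynomially many steps. Thanks to the
first two candidates, every round at least halves~$e$. In particular,
$e\le R$ throughout.

We claim that, once $e\le r_{k+1}/\kappa$, at most
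$N+2+\lceil2\log_2\kappa\rceil$ further rounds either end the loop or
achieve $e\le r_k/\kappa$. Since $r_{d+1}=\infty$ and $r_1=0$, applying
this for $k=d,\dots,1$ proves the lemma.

Let $e_0\le r_{k+1}/\kappa$ and $e_1,e_2,\dotsc$ be the successive errors.
As long as $e_{t+1}>\kappa r_k$, Lemma~\ref{l-step} applies to~$e_t$, and
its maximum must be attained by the second term. Hence
\[
e_{t+1}\le\frac{\kappa e_t^2}{2r_{k+1}}\le\frac{e_t^2}{2e_0},
\qquad\text{so}\qquad
e_{t+1}\le2e_0\,2^{-2^{t+1}}.
\]
Within $N+2$ rounds, therefore, either $e\le1/R$ or $e\le\kappa r_k$. In
the second case, $\lceil2\log_2\kappa\rceil$ more halvings prove the
claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p-eval}]
Apply Lemma~\ref{l-zero} to the enlarged basis
\[
B\cup\{\rho_f\mid f\in B\}.
\]
Increase the resulting $C$ to a power of two, and put $D=C^n$. The values
$v_1,\dots,v_n$ of the gates of~$c$ have modulus at most~$2^D$. Increasing
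$N$ by $O(n)$, we may assume $2^N\ge D$. Define
\[
H_n=2^{2^N},\qquad H_{i-1}=H_i^D\quad(1\le i\le n).
\]
Each $H_i$ is obtained from $2$ by $N+O(n^2)$ squarings.

For $i=1,\dots,n$ we compute a rational $w_i$ with
$\abs{w_i-v_i}\le1/H_i$. Let $v_i=f(x)$, where $x$ is a possibly empty
tuple of earlier values, and let $\tilde x$ be the tuple of their
approximations. The positive number $\rho_f(x,H_i)$ is computed from the
input~$H_i$ by at most $n$ gates of the enlarged basis: the first $i-1$
gates of~$c$, followed by a $\rho_f$~gate. So the induction hypothesis and
Lemma~\ref{l-zero} give
\[
\abs{\tilde x-x}\le1/H_{i-1}=H_i^{-D}\le\rho_f(x,H_i).
\]
By Lemma~\ref{l-stable}, the number $f^*(\tilde x,1/H_{i-1})$ is within
$1/(2H_i)$ of~$v_i$, and thus has modulus at most $2^D+1\le H_i^2$.
Lemma~\ref{l-gate}, with $F=f^*$ and $R=H_i^2$, approximates it to within
$H_i^{-2}\le1/(2H_i)$. This approximation is~$w_i$, and we output~$w_n$.
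\end{proof}

\section{Recovering $\times$ from a Curved Function}\label{s-lower}

\noindent
We now go in the other direction. A curved gate multiplies small numbers,
up to a constant factor and a small relative error. On fractions the
constant factor cancels, and what is left is the usual analysis of
rounding errors.

\begin{proposition}\label{p-hard}
Let $B$ be a basis containing $+$ and~$-$, with $V(B)$ dense. Suppose that
some $g\in B$ is of class $\mathrm C^3$ near a point where its Hessian is
not the zero matrix. Then there is a polynomial time many-one reduction
from $\posslp$ to $\posslp(B)$.
\end{proposition}

\begin{proof}
By density, we may take the point~$x$ to have coordinates in~$V(B)$. Pick
indices $k$ and~$l$, possibly equal, such that
$\alpha=\abs{\partial_k\partial_lg(x)}>0$, and let $\mathbf e_k$ and
$\mathbf e_l$ be the corresponding unit vectors. Let
$G(s,t)=\pm g(x+s\mathbf e_k+t\mathbf e_l)$, with the sign that makes
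$G_{st}(0,0)=\alpha$. A fixed $B$-circuit computes
\begin{align*}
s\otimes t&=G(s,t)-G(s,0)-G(0,t)+G(0,0)\\
&=st\int_0^1\!\!\int_0^1G_{st}(\lambda s,\mu t)\,d\lambda\,d\mu,
\end{align*}
where the second equality holds for small $s$ and~$t$. The mixed
derivative $G_{st}$ is Lipschitz near the origin. Hence there is a
constant $L\ge2\alpha$ such that, for $\abs s,\abs t\le u\le1/L$,
\begin{equation}\label{e-prod}
s\otimes t=\alpha st(1+\theta),\qquad\abs\theta\le Lu.\tag{$\star$}
\end{equation}
In particular, $\abs{s\otimes t}\le Lu^2$. Fix $u_0\in V(B)$ with
$0<Lu_0\le1/2$, and put $u_{j+1}=u_j\otimes u_j$. Then
$0<Lu_{j+1}\le(Lu_j)^2$, so $0<Lu_j\le2^{-2^j}$.

Given an instance $c$ of $\posslp$, take a circuit for the odd integer
$2c-1$. If it has $n$ gates, their values have modulus at most $M-1$,
where $M=2^{2^n}\ge4$. Let $u=u_{2n+2}$ and $\delta=Lu$, so that
$\delta M^{4n}<1$. We represent each gate by a pair of $B$-gates, read as
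a numerator and a denominator. The constants $0$ and~$1$ become $(u-u,u)$
and $(u,u)$, and the operations become
\begin{align*}
(s,t)\times(s',t')&=(s\otimes s',\ t\otimes t'),\\
(s,t)\pm(s',t')&=\bigl((s\otimes t')\pm(t\otimes s'),\ t\otimes t'\bigr).
\end{align*}
This takes $O(n)$ gates in all. By~\eqref{e-prod} and $2Lu^2\le u$, all
entries have modulus at most~$u$, and all denominators are positive.
Moreover, if $z=s/t$ and $z'=s'/t'$, then the new quotients are
\[
zz'(1+\eta)\qquad\text{and}\qquad z(1+\eta')\pm z'(1+\eta''),
\]
with $\abs\eta,\abs{\eta'},\abs{\eta''}\le2\delta/(1-\delta)\le4\delta$.

Suppose that $z$ and $z'$ are within $E$ of the values that they
represent, where $\delta\le E\le1$. Then $\abs z,\abs{z'}\le M$, and the
error of the new quotient is at most
\[
2ME+4\delta M^2\le M^4E.
\]
By induction, the error at the $i$-th gate is at most $\delta M^{4i}<1$.
So the last quotient has the sign of $2c-1$, and its numerator is positive
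exactly when $c$ is.
\end{proof}

\section{Proof of the Main Results}\label{s-main}

\begin{proof}[Proof of Theorem~\ref{t-a}]
Let $c$ be a closed $B$-circuit with $n$ gates. By Lemma~\ref{l-zero},
either $c=0$ or $\abs c\ge2^{-C^n}$. Choose $N=O(n)$ with $2^N\ge C^n+2$,
and let $w$ be the approximation given by Proposition~\ref{p-eval}. Then
$c>0$ if and only if $w>2^{-2^N}$.

This test takes polynomially many steps, which we simulate in the usual
way~\cite{ABKM}. Each rational is stored as a numerator gate and a
denominator gate in one growing $\{0,1,+,-,\times\}$-circuit. A field
operation or a comparison then costs a bounded number of new gates and of
queries to $\posslp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-b}]
Suppose that $g\in B$ is not piecewise linear, and consider its open cells
from Fact~\ref{f-cells}. If the Hessian of~$g$ vanished on all of them,
then $g$ would be affine on each of them and, by continuity, on their
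closures. This is impossible, because these closures cover the whole
space. So Proposition~\ref{p-hard} gives one reduction, and
Theorem~\ref{t-a} gives the other.

If all the functions in~$B$ are piecewise linear, we evaluate the circuit
exactly, as in~\cite{Mam}. For each $g\in B$, take a minimal list of
affine pieces, and let $\ell$ be one of them. The set where $g$ differs
from all the other pieces is nonempty by minimality, and open by
continuity. At its rational points $\ell=g$ takes algebraic values, by
Observation~\ref{o-root}. Hence $\ell$ has algebraic coefficients.

Let $K\subset\R$ be a number field containing the coefficients of all the
pieces, and write its elements in a fixed basis over~$\Q$. In these
coordinates the pieces are finitely many rational affine maps. If $q$ is a
common denominator of their coefficients, then the coordinates of the
$i$-th gate are integers of $O(i)$ bits divided by~$q^i$. Real algebraic
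numbers are definable without parameters. So, by Fact~\ref{f-ts}, the
signs of fixed integer polynomials in the coordinates tell which piece
applies at a gate, and whether the output is positive. The whole
evaluation takes polynomial time.
\end{proof}

\section{Addenda}

\noindent
We close with an example and two comments on the scope of the argument.
The example shows why Lemma~\ref{l-gate} tries every multiplicity, even
when the roots are simple.

\begin{example}
Let $p(y)=y^2-\zeta^2$, with $\zeta=2^{-2^n}$, and start from $y=1$.
Newton's step satisfies $S_1(y)\ge y/2$ for $y>0$, so it needs
exponentially many iterations to reach the scale of~$\zeta$. By contrast,
$S_2(1)=\zeta^2$ is already within $\zeta$ of the root. A bounded number
of halvings then brings us into the range where Lemma~\ref{l-step} applies
with $k=1$.
\end{example}

Section~\ref{s-upper} relies on the basis being fixed. We know nothing
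about the polynomials describing $f^*$ and~$\rho_f$, except that they
exist, and this is what makes the proof short. For the same reason, the
argument does not recover the result of~\cite{Mei} for root gates of
growing degree.

Proposition~\ref{p-hard}, like its counterpart in~\cite{Mam}, does not
require the gates to be semialgebraic. It applies, for instance, to
$\{1,+,-,\exp\}$. Our upper bound does not extend to such a basis, since
towers of exponentials violate Lemma~\ref{l-zero}.

\end{document}
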